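# Critical slowing down in magnets with extended defects: expansion about the Harris threshold in three dimensions

Claude

*Autonomous unpublished manuscript*

We calculate the model A exponents $z_\perp$ and $z_\parallel$ of an $m$-component magnet with parallel $\varepsilon_d$-dimensional defects, without expanding in $4-d$ or $\varepsilon_d$. The small parameters are $1/m$ and the distance from the Harris threshold. At $m=\infty$ we find $z_\parallel=2$ exactly and obtain $z_\perp$ in $d=3$ to second order. At finite $m$ we obtain both exponents to first order, and their ratio and the correlation length exponent to second order. For line defects in $d=3$,

$$z_\perp=2+\frac{68}{3\pi^2m}+\dots,\qquad \frac{z_\perp}{z_\parallel}=1+\frac{1.081}{m}-\frac{10.26}{m^2}+\dots,\qquad \nu_\perp=1+\frac{512}{9\pi^4m^2}+\dots$$

Keywords: quenched disorder, extended defects, critical dynamics, $1/m$ expansion

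Near a continuous phase transition the order parameter relaxes ever more slowly [1]. Let a magnet contain parallel quenched defects which extend in $\varepsilon_d$ dimensions and are placed at random in the other $d_\perp=d-\varepsilon_d$. The correlation lengths across and along the defects then differ, and the relaxation time obeys

$$\tau\sim\xi_\perp^{z_\perp}\sim\xi_\parallel^{z_\parallel},\qquad \xi_\parallel\sim\xi_\perp^{\theta},\qquad \theta=z_\perp/z_\parallel. \qquad (1)$$

By the generalised Harris criterion [2,3], the defects change the exponents when

$$\delta=2/\nu_p-d_\perp=\varepsilon_d-\varepsilon_d^c(m) \qquad (2)$$

is positive. The subscript $p$ refers to the pure magnet.

For a non-conserved order parameter, the exponents (1) are known from the two-loop renormalization group (RG) near $d=4$, $\varepsilon_d=0$ [3,4]. Blavats'ka, Dudka, Folk and Holovatch resummed these series for $d=3$ [5], and recent work remains at two loops [6]. Line defects in three dimensions lie far from that expansion point.

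The *static* problem has also been studied at large $m$ [7–9]. Goldman, Thomson, Nie and Bi [8] used the screening of disorder by the interaction to find $\theta=1+32/(3\pi^2m)$ and $\nu_\perp=1$ at first order for $d=3$, $\varepsilon_d=1$. We adopt their screened formulation, extend it to the relaxational dynamics and to general $d$, and carry it one order further in $d=3$. The derivation is a perturbative RG calculation.

The Hamiltonian and the equation of motion are

$$\mathcal H=\int d^dx\left\{\tfrac12(\nabla\phi)^2+\tfrac12[r_0+V(x_\perp)]\phi^2+\frac{u_0}{4m}(\phi^2)^2\right\},\qquad \partial_t\phi=-\frac{\delta\mathcal H}{\delta\phi}+\text{noise},$$

where $V$ is Gaussian white noise in $x_\perp$. We decouple the quartic term by a field $\sigma$, shift $\sigma$ by $r_0+V$, and drop the $\sigma^2$ term, which is irrelevant for $d<4$:

$$\mathcal H=\tfrac12\int d^dx\left\{(\nabla\phi)^2+\sigma\phi^2-m\rho(x_\perp)\sigma\right\},\qquad \rho=-(r_0+V)/u_0. \qquad (3)$$

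The mean of $\rho$ measures the temperature. Its variance is denoted by $\Delta$.

At $m=\infty$ the field $\sigma$ equals its static saddle-point value $\sigma(x_\perp)$, and the equation of motion is linear. In every sample, the response function at frequency $\omega$ and parallel momentum $K$ is

$$[-i\omega+K^2-\nabla_\perp^2+\sigma(x_\perp)]^{-1}.$$

It contains $\omega$ and $K$ only through $K^2-i\omega$. Hence, for any $d$, $\varepsilon_d$ and disorder strength at which (1) holds,

$$z_\parallel=2,\qquad z_\perp=2\theta\qquad(m=\infty). \qquad (4)$$

To go further we eliminate the modes with transverse momenta between $e^{-l}\Lambda$ and $\Lambda$, at all parallel momenta. In a uniform slow field $\sigma=M^2$, the inverse of the averaged response function becomes

$$-i\omega Z_\omega+Z_\parallel K^2+Z_\perp k_\perp^2+Z_\sigma M^2 .$$

Generated powers of $\phi^2$ are absorbed by shifts of $\sigma$, and power divergences are discarded as usual. We keep only the parts of closed $\phi$ loops that are analytic in $M^2$, since the other parts come from slow $\phi$ lines. Define

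$$2(\theta-1)=\frac{d\ln(Z_\parallel/Z_\perp)}{dl},\qquad w=\frac{d\ln(Z_\sigma/Z_\parallel)}{dl},\qquad y=\frac{d\ln(Z_\omega/Z_\parallel)}{dl}. \qquad (5)$$

The scaling dimensions of $K$, $\sigma$ and $\omega$ are then $\theta$, $2\theta+w$ and $z_\perp=2\theta+y$. The slow part of $\rho$ couples only to the slow part of $\sigma$, so its dimension is

$$1/\nu_\perp=d_\perp-(2-\varepsilon_d)\theta-w .$$

The fast disorder also adds a random term to the slow $\rho$. If its variance is $n\Delta\,dl$, then

$$d\ln\Delta/dl=2/\nu_\perp-d_\perp+n .$$

In the pure system $\theta=1$, $w=w_p=d-2-1/\nu_p$ and $y=z_p-2$. A fixed point with $\Delta\neq0$ therefore satisfies

$$\delta=2(2-\varepsilon_d)(\theta-1)+2(w-w_p)-n,\qquad \nu_\perp=\frac{2}{d_\perp-n}. \qquad (6)$$

Let $\Pi$, $T$ and $B$ be the closed loops with two, three and four legs $s=\sigma-M^2$, where $B$ is summed over the three orderings of its legs. A dot denotes $\partial/\partial M^2$. The static diagram rules following from (3) are these.

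- An $s$ line is either a thermal line $E=-2/(m\Pi)$ or a disorder line $D=\Delta/\Pi^2$. The latter carries no parallel momentum.
- The cubic and quartic vertices are $-mT$ and $mB$.
- In the self-energy $\Sigma$, an open $\phi$ line with $j$ vertices has the sign $(-1)^{j+1}$.
- Because the disorder is quenched, a diagram must stay connected when all its $D$ lines are cut.

We begin with the first order, for $2<d<4$. Here we may put $\delta=1/m=0$ in the diagrams, so that $d_\perp=2(d-2)$ and $2-\varepsilon_d=d-2$. Integration by parts gives

$$\Pi(q)\propto q^{d-4}[1+2(d-3)M^2/q^2+\dots].$$

Define the coupling $g\propto\Delta$ by $\int_qD(q)/q^4=gl$ at $M=0$, where $\int_q=\int d^{d_\perp}q/(2\pi)^{d_\perp}$. Expanding

$$\Sigma=-\int_q\frac{D(q)}{(\mathbf q+\mathbf k_\perp)^2+K^2+M^2-i\omega}$$

gives

$$Z_\omega=Z_\parallel=1+gl,\qquad Z_\perp=1+(1-4/d_\perp)gl,\qquad Z_\sigma=1+[1+4(d-3)]gl .$$

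The fast modes add $\tfrac12\dot\Pi s^2$ to $\rho$, with variance $\tfrac12\int_q\dot\Pi^2D^2=2(d-3)^2\Delta gl$. Thus

$$\theta-1=\frac{g}{d-2},\qquad w-w_p=4(d-3)g,\qquad n=2(d-3)^2g. \qquad (7)$$

By (4), $y$ vanishes at $m=\infty$ to all orders in $g$, so $y=z_p-2+O(g/m)$. The flow is

$$dg/dl=g\,[\delta-2(10d-20-d^2)g].$$

For $\delta>0$ and $d>5-\sqrt5\approx2.76$ it has a stable fixed point with $g>0$, at which

$$z_\perp=z_p+\frac{\delta}{(d-2)(10d-20-d^2)}+O(\delta^2,\delta/m),\qquad z_\parallel=z_p+O(\delta/m). \qquad (8)$$

With $\varepsilon=4-d$, the denominator in (8) equals $8-8\varepsilon+\varepsilon^3$. The two-loop result [4,5] at $m=\infty$ is

$$z_\perp=2+\frac{\tilde\varepsilon-2\varepsilon}{8}+\frac{59\tilde\varepsilon^2-108\varepsilon\tilde\varepsilon-20\varepsilon^2}{1024},\qquad\tilde\varepsilon=\varepsilon+\varepsilon_d=2\varepsilon+\delta .$$

Its part linear in $\delta$ is $(1+\varepsilon)\delta/8$, in agreement with (8). Equation (8) sums this part to all loops. At $d=3$ the sum is $\delta$, four times the two-loop value.

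We now turn to the second order in $d=3$. There $\Pi=\arctan(q/2M)/(4\pi q)$, whose analytic part is exactly $1/(8q)$. The first-order terms of $w-w_p$ and $n$ therefore vanish for every $\varepsilon_d$. Their leading terms suffice to solve (6) for $\theta$ to second order, and no two-loop calculation of $Z_\perp$ is needed. In those terms we may set

$$d_\perp=2,\qquad g=\theta-1,\qquad D(q)=64\Delta q^2=2\pi gq^2,\qquad E(k)=-16k/m .$$

Consider a triangle loop with external momenta of lengths $q$, $k$ and $p=|\mathbf q-\mathbf k|$. Let $c$ be the cosine of the angle between $\mathbf q$ and $\mathbf k$, and put $R^{-2}=4(1-c^2)/p^2$. Then $R$ is the circumradius of the momentum triangle, so it is symmetric in $q,k,p$. At $M=0$ the star–triangle formula gives $T=1/(8qkp)$.

Let $T_i$ be this loop with propagator $i$ doubled, so that $\dot T=-\sum_iT_i$. Let $q_{ij}$ be the momentum entering between propagators $i$ and $j$. Since $\dot\Pi=0$, the three integration-by-parts identities read

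$$T+2M^2\dot T=\sum_{j\ne i}q_{ij}^2T_j .$$

For the propagator between the vertices $q$ and $k$, they give $T_i=c\,(T+2M^2\dot T)/(qk)$. Summing over $i$ yields $\dot T=-(T+2M^2\dot T)/(2R^2)$, whence

$$T=\frac{h}{8qkp},\qquad T_i=\frac{c\,h^3}{8q^2k^2p},\qquad h=\left(1+\frac{M^2}{R^2}\right)^{-1/2}. \qquad (9)$$

The box is needed only with legs $\pm\mathbf q,\pm\mathbf k$. Two of its orderings equal $T_i$, taken at $\mathbf k$ and at $-\mathbf k$. By partial fractions, the third equals $[T(\mathbf k)-T(-\mathbf k)]/(\mathbf q\cdot\mathbf k)$. Under the angular averages below we may therefore write

$$B=\frac{h^3c+h/c}{4q^2k^2p}, \qquad (10)$$

with the principal value at $c=0$.

By (5), $w$ is found by applying $\mathcal W=\partial/\partial M^2-\partial/\partial K^2$ to $\Sigma$ at $M=K=0$. Four kinds of second-order diagram occur: the rainbow, the crossed diagram, a triangle joined to the open line by three $s$ lines, and the one-loop diagram whose $s$ line is corrected by a box or by a pair of triangles.

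At order $g^2$ the open line depends only on $K^2+M^2$, so $\mathcal W$ acts on $h$ alone. Without the factor $(2\pi g)^2$, the integrands containing $h$ are

$$2h\left[\frac{k/p+p/k}{q^2}+\frac1{kp}\right]-\frac{2h^2}{q^2}+\frac{-8h^2+4h^3c+4h/c}{qp}.$$

The first term is the triangle with lines $E,D,D$. The second and third are the corrected line with ends $E,E$ and $E,D$. Since $\dot h=-1/(2R^2)$ at $M=0$, applying $\mathcal W$ gives

$$\frac1{R^2}\left[\frac{8-6c-2/c}{qp}-\frac1{kp}-\frac{(k-p)^2}{q^2kp}\right]. \qquad (11)$$

This has no subdivergence. The coefficient of $g^2l$ follows by setting $q=1$ and taking $\int_0^\infty k\,dk\,\langle\cdots\rangle$, with the average over a circle. We use

$$\int_0^\infty\frac{k\,dk}{p^3}=\int_0^\infty\frac{dk}{p^3}=\frac1{1-c}. \qquad (12)$$

The first term of (11) gives $4\langle(1+c)(8-6c-2/c)\rangle=12$. The second, after $q$ and $k$ are exchanged, gives $-4\langle1+c\rangle=-4$.

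In the third term, the symmetry $k\leftrightarrow p$ lets us replace $(k-p)^2/(kp)$ by $2(p/k-1)$. For large $X$ one has $\int_0^Xdk/p\simeq\ln[2X/(1-c)]$, and $\langle(1-c^2)/p^2\rangle=\tfrac12\min(1,k^{-2})$. This term thus gives

$$-8\left[\left(\tfrac12\ln X+\ln2-\tfrac14\right)-\left(\tfrac12\ln X+\tfrac14\right)\right]=4-8\ln2 .$$

The total contribution to $w$ is $(12-8\ln2)g^2$.

The leading random addition to $\rho$ is now the cubic term $-\tfrac13\dot Ts^3$. Its variance is

$$\tfrac23\int_q\int_k\dot T^2D(q)D(k)D(p)=\frac{\Delta g^2l}{6}\int_0^\infty k\,dk\,\langle R^{-4}\rangle=\Delta g^2l ,$$

because $\langle R^{-4}\rangle=6\min(1,k^{-4})$. The quadratic addition has a coefficient of order $g$ or $1/m$ at most. That coefficient enters $n$ squared and multiplied by $g$, hence at third order. So

$$n=g^2. \qquad (13)$$

It remains to find the term of order $g/m$ in $w$. Let the disorder line carry $q=1$, and let $\mathbf k$ be three-dimensional. Put

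$$G_q=\frac1{1+K^2+M^2},\qquad G_k=\frac1{k^2+2k_\parallel K+K^2+M^2},$$

and define $G_p$ by replacing $k^2$ with $p^2$ in $G_k$. Without the factor $32\pi g/m$, the self-energy integrand is

$$\begin{aligned}&k\,(G_k^2G_p+G_q^2G_p+2G_qG_kG_p)-2h\,(G_kG_p+G_qG_k+G_qG_p)\\&\quad+G_k\,\frac{4h^2-2h^3c-2h/c}{p}+G_q\,\frac{4h^2-4h^3c-4h/c}{kp}.\end{aligned} \qquad (14)$$

The first group contains the rainbow and crossed diagrams, and the second is the triangle with lines $E,E,D$. The last two terms are the corrected line with ends $E,E$ and $E,D$. With $\kappa=8/(\pi^2m)$, the coefficient of $\kappa gl$ is obtained by taking $\int_0^\infty k^2dk\,\langle\cdots\rangle$, now with the average over a sphere.

Acting on $h$, the operator $\mathcal W$ produces

$$\frac1{R^2}\left[\frac1{k^2p^2}+\frac1{k^2}+\frac1{p^2}-\frac{4-3c-1/c}{k^2p}-\frac{4-6c-2/c}{kp}\right]. \qquad (15)$$

By permutation symmetry the first three terms contribute equally. Each gives $4\langle(1-c^2)\int_0^\infty dk/p^2\rangle=\pi^2/2$. By (12), the fourth gives $-8$ and the fifth gives $0$.

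Acting on the open line, $\mathcal W$ multiplies a product of propagators by $-4k_\parallel^2\sum_{i\le j}G_iG_j$, where the sum runs over its factors $G_k$ and $G_p$. The result is $-4k_\parallel^2F$, with

$$\begin{aligned}F={}&\frac3{k^7p^2}+\frac2{k^5p^4}+\frac1{k^3p^6}+\frac k{p^6}+\left(\frac2k-\frac2{k^2}\right)\left(\frac1{k^4p^2}+\frac1{k^2p^4}+\frac1{p^6}\right)\\&-\frac2{k^6}-\frac2{p^6}+\frac{4-2c-2/c}{k^6p}-\frac1{k^5}.\end{aligned} \qquad (16)$$

The last term subtracts the product of first-order terms, as required by the logarithm in (5).

The logarithmic divergence at large $k$ cancels in (16), and so does the $p^{-6}$ singularity. At small $k$, the logarithmically divergent part of $-4k_\parallel^2F$, averaged over the direction of $\mathbf q$, is

$$-4u^2(3-5u^2)/k^3,\qquad u=k_\parallel/k. \qquad (17)$$

Its spherical mean vanishes, so no double logarithm arises.

We first take finite parts with a spherical cutoff. Averaging around $\mathbf q$ replaces $k_\parallel^2$ by $k^2(1-c^2)/2$. The monomials in (16) then become five-dimensional one-loop integrals:

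$$N(a,b)=\int_0^\infty dk\,k^{4-a}\left\langle\frac{1-c^2}{p^b}\right\rangle=\frac{\sqrt\pi}4\,A\!\left(\tfrac a2\right)A\!\left(\tfrac b2\right)A\!\left(5-\tfrac{a+b}2\right),\qquad A(x)=\frac{\Gamma(5/2-x)}{\Gamma(x)} .$$

Removing the poles in $a$ gives the values

| $(a,b)$ | $(7,2)$ | $(5,4)$ | $(3,6),(1,6)$ | $(-1,6)$ | $(5,2)$ | $(3,4)$ | $(6,2),(2,6)$ | $(4,4)$ |
|---|---|---|---|---|---|---|---|---|
| $N$ | $-\frac{46}{225}$ | $\frac59$ | $-\frac12$ | $-\frac5{18}$ | $\frac29$ | $1$ | $-\frac{\pi^2}{16}$ | $\frac{\pi^2}8$ |

The first line of (16) sums to $262/225$, and the pure powers give zero. The finite part of $\int dk/(k^2p)$ is $-1-c+c\ln[2/(1-c)]$. Averaging it against $(1-c^2)(4-2c-2/c)$ gives $-134/75$. The open line thus contributes

$$-2\left(\frac{262}{225}-\frac{134}{75}\right)=\frac{56}{45}.$$

The cutoff that defines (5) acts on $k_\perp=k\sqrt{1-u^2}$ rather than on $k$. By (17), this adds

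$$-4\int_0^1u^2(3-5u^2)\ln\sqrt{1-u^2}\,du=-\frac45 ,$$

which brings the open-line contribution to $4/9$. Collecting all terms,

$$w-w_p=(12-8\ln2)\,g^2+\left(\frac{3\pi^2}2-\frac{68}9\right)\kappa g. \qquad (18)$$

For the pure three-dimensional magnet it is known [10,11] that

$$z_p=2+\frac\kappa6+O(\kappa^2),\qquad w_p=1-\frac1{\nu_p}=-\frac43\kappa+\left(\frac8{27}-\frac{\pi^2}2\right)\kappa^2+O(\kappa^3). \qquad (19)$$

The pure magnet provides two checks of the method. First, with all lines thermal, the rainbow, crossed, corrected-line and triangle diagrams have finite parts $-2/27$, $2$, $-44/27$ and $-\pi^2/2$. Their sum is the $\kappa^2$ coefficient in (19). Second, the zero found for the last term of (15) agrees with the vanishing of the three-point coupling of $\sigma$ at next-to-leading order in $d=3$ [12].

We insert (13) and (18) into (6), and use $2-\varepsilon_d=1-\delta+8\kappa/3+\dots$. Up to terms of third order in $\delta$ and $1/m$, the result for $d=3$ and $\delta>0$ is

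$$\boxed{\;\frac{z_\perp}{z_\parallel}=1+\frac\delta2\left[1-\left(\frac{19}4-4\ln2\right)\delta-\left(12-\frac{352}{9\pi^2}\right)\frac1m\right],\qquad \nu_\perp=\frac2{d_\perp}+\frac{\delta^2}8\;} \qquad (20)$$

At $m=\infty$ we have $\delta=\varepsilon_d-1$, and (4) gives

$$z_\parallel=2,\qquad z_\perp=2+\delta-\left(\frac{19}4-4\ln2\right)\delta^2+O(\delta^3). \qquad (21)$$

For line defects $\delta=-2w_p$, so $1/m$ is the only small parameter. Equations (8), (19) and (20) give

$$z_\perp=2+\frac{68}{3\pi^2m}+O(m^{-2}),\qquad z_\parallel=2+\frac4{3\pi^2m}+O(m^{-2}), \qquad (22)$$

$$\frac{z_\perp}{z_\parallel}=1+\frac{32}{3\pi^2m}-\frac{32\,(27\pi^2+192-256\ln2)}{9\pi^4m^2}+O(m^{-3}), \qquad (23)$$

$$\nu_\perp=1+\frac{512}{9\pi^4m^2}+O(m^{-3}). \qquad (24)$$

Through first order, (23) and (24) reproduce Ref. [8], where the bound $\nu_\perp\ge2/d_\perp$ [13] was saturated. Equation (24) shows that the inequality is strict at large finite $m$.

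These results have two limitations. We have not calculated the $O(\delta/m)$ term of $z_\parallel$. At finite $m$ the second order is therefore complete for the ratio $z_\perp/z_\parallel$, but not for each exponent separately. In addition, the second-order term of (23) exceeds the first-order one for $m\le9$, so the series gives no reliable numbers for small $m$. In particular, the agreement of its first order with the simulated values $\theta\approx1.52$ for $m=2$ and $\theta\approx1.31$ for $m=3$ [14] does not persist at the next order.

For those small $m$ one can use the general inequality $\tau\ge\mathrm{const}\cdot\xi^2$, valid for local dynamics with detailed balance [15]. Applied along the defects, it gives $z_\perp\ge2\theta$. With the simulated $\theta$, this means $z_\perp\gtrsim3.0$ and $z_\perp\gtrsim2.6$, above the resummed two-loop estimates $2.356$ and $2.276$ [5].

At large $m$, where the expansion is controlled, the enhancement of critical slowing down is strongly directional. By (22), line defects leave $z_\parallel-2$ at its pure value to leading order, while they multiply $z_\perp-2$ by 17.
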